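\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\OCp}{\mathcal{O}_{\C_p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}. }

\begin{document}

\title[A short construction of the Eisenstein measure]{A Short Construction of the $p$-adic Eisenstein Measure for Unitary Groups}
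\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Eischen's $p$-adic Eisenstein measure on $U(n,n)$ exists, for every CM field, every $n$, and all weights $k\geq n$. The proof uses neither Shimura's theory of Siegel series nor confluent hypergeometric functions. Two facts about an invertible hermitian matrix take their place: it is congruent to every nearby hermitian matrix, and it is not a sum of fewer than $n$ matrices of rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{secnumdepth}{3}

\section{Introduction}

\subsection{Motivating goals}
This paper simplifies one of the ingredients of $p$-adic $L$-functions for unitary groups.

In \cite{Eis15}, Ellen Eischen builds a measure whose moments are Siegel Eisenstein series on $U(n,n)$ and their images under $p$-adic differential operators. It extends measures of Katz \cite{Kat78} and of Harris, Li, and Skinner \cite{HLS06}, and it is an input to the doubling method in \cite{EHLS20}.

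The plan of the construction goes back to Serre \cite{Ser73} and Katz: show that each Fourier coefficient is given by a measure, and then apply the $q$-expansion principle. The work lies in the Fourier coefficients. At a prime not dividing $p$, the local coefficient has to be a polynomial divisible by the Euler factor of the normalizing $L$-function, since otherwise one obtains only a quotient of measures. At infinity, a local integral has to be continued outside its region of convergence. Both facts are customarily imported from long investigations of Shimura. We keep the plan, and prove what it needs directly.

\subsection{Main results}
The main result is a new proof of Theorem \ref{main} and Corollary \ref{restr} in Section \ref{measure}. These are the existence theorems for the measure in \cite[Section 4]{Eis15}. The argument is simpler in four places.
\begin{enumerate}
\item Away from $p$ and $\infty$, we do not evaluate the Siegel series, even at the good primes. It is a polynomial because the orbit of an invertible $\beta$ is open. It has $n$ prescribed zeros because $\beta\neq ww^*$ when $w$ has $0,1,\ldots,n-1$ columns. At the good primes these zeros exhaust its degree. This replaces the theory of \cite[Sections 13--15]{Shi97}, which enters \cite{Eis15} through \cite[Proposition 19.2]{Shi97}.
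\item At $\infty$, we treat the local integral as a distribution in $\beta$, so that its continuation is automatic. The same open orbit turns this into a pointwise statement. Only the gamma integral is needed, in place of \cite{Shi82, Shi83}.
\item At $p$, the section is given by a one-line formula, with no zeta integral, partial Fourier transform, or auxiliary congruence subgroup.
\item Each Fourier coefficient is written as one element of a group ring. A density argument in a single weight then produces the measure, without first constructing Eisenstein series over general rings.
\end{enumerate}

Apart from textbook material, we quote three general results: the meromorphic continuation of Eisenstein series, the basic properties of $q$-expansions of $p$-adic automorphic forms, and the formula for the operator $\theta^d$ that appears in the theorem. They are stated in Sections \ref{series} and \ref{padic}. All three are also inputs to \cite{Eis15}, and none of them computes a Fourier coefficient of an Eisenstein series. We use no result proved in \cite{Eis15}.

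\subsection{Relationship with prior results}
Every construction that I know for general $n$ takes its local coefficients from Shimura. This includes \cite{HLS06, Eis15, Eis14, EW16, EHLS20} and the recent $P$-ordinary measure of Marcil \cite{Mar26}. Two other recent papers give geometric treatments of neighboring problems. Gamarra Segovia \cite{Gam26} recovers Katz's measure for Hilbert modular forms from Eisenstein--Kronecker classes. Graham, van Hoften, and Howe \cite{GHH26} interpolate the differential operators, which accounts for the variable $d$ below but not for the Hecke character.

\subsubsection{Clarifications concerning the statement in \cite{Eis15}}
\begin{enumerate}
\item The measure appears there twice: first on a group $\mathcal G$ of local units, for the component of the standard cusp, and then on a larger group $\mathcal G'$, for all components. We prove the second version and deduce the first. The first version regards uniformizers of $E$ as elements of $K^\times$, which is a condition on ideal classes. Corollary \ref{restr} states what holds with and without this condition.
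\item The forms $G_{k,\nu,\chi,\mu}$ are introduced there for $k>2n-1$, while the Fourier coefficients are stated for $k\geq n$. We treat all $k\geq n$.
\end{enumerate}

\subsection{Acknowledgments}
The contribution here is the route to the theorem, and its separate ideas have earlier sources. The statement of Proposition \ref{siegel} is Shimura's \cite[Theorem 13.6]{Shi97}. The use of Gauss sums to relate Siegel series to representations of forms goes back to Siegel and is also part of Shimura's treatment. That a space of small dimension contributes no nondegenerate Fourier coefficients is familiar from the Siegel--Weil formula \cite{KR94}.

Nondegenerate Whittaker integrals were shown to be entire, in much greater generality, by Karel \cite{Kar79} and Wallach \cite{Wal88}. Our truncation at finite places is an instance of Karel's result. Fourier transforms of archimedean sections were studied by Kashiwara and Vergne \cite{KV79}. Prescribing the section at $p$ on the big cell is the method of Liu and Rosso \cite{LR20} and Liu \cite{Liu23}. The function prescribed here is Eischen's.

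\section{Siegel Eisenstein series on $U(n,n)$}

\subsection{Unitary groups}\label{groups}
Let $K$ be a CM field with maximal totally real subfield $E$, and let $\Sigma$ be a CM type. Let $p$ be a prime, unramified in $K$, above which every prime of $E$ splits in $K$. We fix an isomorphism $\C\cong\C_p$.

For a place $v$ of $E$, put $K_v=K\otimes_EE_v$. If $v$ is finite, $\oo_v$ and $\OO_v$ are the rings of integers of $E_v$ and $K_v$, $\pi_v$ is a uniformizer of $\oo_v$, and $q_v=\#(\oo_v/\pi_v)$. A subscript $p$ or $\infty$ indicates the product over the places above $p$ or $\infty$. We write $\tau$ for the quadratic character of $K/E$ and $|\cdot|_K$ for the norm on $\A_K^\times$.

Put $x^*={}^t\bar x$. For an $E$-algebra $R$, let $H(R)$ be the set of hermitian matrices in $M_n(K\otimes_ER)$, and let
\[
G(R)=\{g\in\GL_{2n}(K\otimes_ER)\mid g\eta g^*=\eta\},\qquad
\eta=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix}.
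\]
The lower blocks of $g\in G$ are denoted $(C_g,D_g)$, and $Q$ is the parabolic subgroup $C_g=0$. For $x$ hermitian and $h$ invertible, put
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\bm(h)=\begin{pmatrix}(h^*)^{-1}&0\\0&h\end{pmatrix}.
\]
If $C_g$ is invertible, then $g\in Q\eta\bn(x)$ for exactly one hermitian $x$, namely $C_g^{-1}D_g$. We write $H_v=H(E_v)$ and $\Lambda_v=H_v\cap M_n(\OO_v)$.

\paragraph{Automorphic forms}
We identify $K_\infty$ with $\C^\Sigma$, and put $\Det w=\prod_{\sigma}\det w_\sigma$ for $w\in M_n(K_\infty)$. Thus $\Det\beta=N_{E/\Q}(\det\beta)$ for $\beta\in H(E)$. The group $G(E_\infty)$ acts on the set of $z=x+iy$ with $x,y\in H_\infty$ and $y>0$. For $k\in\Z$ and $\nu\in\Z^\Sigma$, put
\[
J(g,z)=\Det(C_gz+D_g)^k\prod_{\sigma\in\Sigma}(\det g_\sigma)^{\nu(\sigma)}.
\]
An automorphic form $\Phi$ on $G(\A_E)$ has weight $(k,\nu)$ if the stabilizer of $i=i1_n$ acts on it through $J(\cdot,i)^{-1}$. Let $\mathcal C=\GL_n(\A_K^{p,\infty})$. We call its elements \emph{cusps}, and put
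\[
\Phi(z;h)=J(\alpha,i)\,\Phi(\alpha\,\bm(h))\qquad(h\in\mathcal C,\ \alpha\in G(E_\infty),\ \alpha i=z).
\]

These functions determine $\Phi$. Indeed, let $U$ be a compact open subgroup fixing $\Phi$. By Hilbert's Theorem 90, a finite adelic point of $G$ has the same determinant as some $\bm(h)$. It therefore lies in $G(E)\bm(h)U$, by strong approximation for $SU(n,n)$. Weak approximation for $\GL_n(K)$ lets us take $h_p=1$.

\paragraph{Fourier transforms}
Let $\e=\prod_v\e_v$ be the standard character of $\A_E/E$, with $\e_\infty(w)=\exp(2\pi i\sum_\sigma w_\sigma)$. We give $\Lambda_v$ volume $1$. For $v\mid\infty$ we use Lebesgue measure in the coordinates $x_{jj}$, $\operatorname{Re}x_{jl}$, $\operatorname{Im}x_{jl}$ ($j<l$). Let $C(n,K)^{-1}$ be the volume of $H(E)\backslash H(\A_E)$, and put
\[
\widehat\varphi(\beta)=\int_{H_v}\varphi(x)\,\e_v(-\tr\beta x)\,dx.
\]

\paragraph{Open orbits}
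The following observation is used at both the finite and the infinite places.

\begin{lem}\label{root}
Let $\beta\in H_v$ be invertible. For $\delta\in H_v$ near $0$, the binomial series $u=(1+\delta\beta^{-1})^{1/2}$ satisfies
\[
u\beta u^*=\beta+\delta.
\]
If $v$ is finite and $\delta\beta^{-1}\in4\pi_vM_n(\OO_v)$, this holds with $u\in\GL_n(\OO_v)$.
\end{lem}

\begin{proof}
We have $\beta u^*=\beta(1+\beta^{-1}\delta)^{1/2}=u\beta$, so $u\beta u^*=u^2\beta=\beta+\delta$. The last assertion holds because $(1+4Y)^{1/2}\in1+Y\Z[[Y]]$.
\end{proof}

\subsection{The Eisenstein series}

\subsubsection{Characters}\label{chars}
Let $k\geq n$ and $\nu\in\Z^\Sigma$. Let $\chi$ be a Hecke character of $K$, of conductor dividing $p^\infty$, whose component at infinity is
\[
\psi_{k,\nu}=\prod_{\sigma\in\Sigma}\sigma^{-k}(\bar\sigma/\sigma)^{\nu(\sigma)}.
\]
Then $\chi'=\chi|\cdot|_K^{k/2}$ is unitary.

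For each $v\mid p$ fix a partition $n=n_{1,v}+\cdots+n_{r_v,v}$, and put $T(r)=\prod_{v\mid p}(\oo_v^\times)^{r_v}$. For $\beta\in\Lambda_p$, let $M_{j,v}\in\oo_v$ be the leading principal minor of $\beta_v$ of order $n_{1,v}+\cdots+n_{j,v}$, with $M_{0,v}=1$. Let $\mathfrak X\subset\Lambda_p$ be the compact open set on which all these minors are units, and define
\[
\Delta:\mathfrak X\to T(r),\qquad\Delta(\beta)=(M_{j,v}/M_{j-1,v})_{j,v}.
\]
The coordinates of $\Delta(\beta)$ at $v$ have product $\det\beta_v$. For a function $\mu$ on $T(r)$, let $\phi_\mu$ be $\mu\circ\Delta$, extended by zero to $H_p$. In the rest of this section, $\mu$ is a locally constant character.

\subsubsection{Siegel sections}\label{sections}
For $t\in\C$ put $\lambda=\chi|\cdot|_K^{-t}$. (The variable of \cite{Eis15} is $s=t+k/2$.) We define $f=\prod_vf_v$ on $G(\A_E)$, satisfying
\[
f(g'g)=\lambda(\det D_{g'})f(g)\qquad(g'\in Q(\A_E)),
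\]
and we write $\varphi_v(x)=f_v(\eta\bn(x))$ and $\varphi=\prod_v\varphi_v$.

\paragraph{At infinity}
Put $f_\infty(g)=J(g,i)^{-1}|\Det(C_gi+D_g)|^{-2t}$.

\paragraph{At $p$}
Let $\varphi_p$ be the Schwartz function on $H_p$ whose Fourier transform is
\begin{equation}\label{atp}
\widehat\varphi_p(\beta)=\chi_p(\det\beta)^{-1}\phi_\mu(\beta)
\end{equation}
on $\mathfrak X$ and zero elsewhere. Put
\[
f_p(g)=\lambda_p(\det C_g)\,\varphi_p(C_g^{-1}D_g)
\]
if $C_g$ is invertible, and $f_p(g)=0$ otherwise. Since $\varphi_p$ has compact support, $f_p$ is locally constant. As $Q(E_p)\backslash G(E_p)$ is compact, $f_p$ is fixed by an open subgroup, which can be chosen independently of $t$. It is also fixed by $\bn(\Lambda_p)$, because $\widehat\varphi_p$ is supported on the self-dual lattice $\Lambda_p$. So for large $c$ it is fixed by
\[
U(p^c)=\left\{g\in G(E_p)\cap\GL_{2n}(\OO_p)\;\middle|\;g\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod p^c\right\}.
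\]

\paragraph{At the other places}
Fix an ideal $\mathfrak b$ of $\mathcal O_E$ prime to $p$, with local generators $b_v$. Put $f_v(g)=\lambda_v(a)$, where $a\in K_v^\times$ generates the $\OO_v$-module spanned by the $n\times n$ minors of $(C_g,b_v^{-1}D_g)$. This is Shimura's section attached to $\mathfrak b$. It is fixed by the stabilizer of the lattice of rows $\OO_v^n\oplus b_v\OO_v^n$, and $f_v(\eta)=1$.

\subsubsection{Preliminaries on Fourier expansions}\label{series}
Put
\[
\mathcal E(g,t)=\sum_{\gamma\in Q(E)\backslash G(E)}f(\gamma g).
\]
The section is entire in $t$, with fixed level and weight. By the general theory of Eisenstein series \cite{Lgl76, BL24}, the sum converges absolutely for $\operatorname{Re}t$ large and continues meromorphically to $\C$, locally uniformly in $g$, and its Laurent coefficients are automorphic forms.

Let $\operatorname{Re}t$ be large, $x\in H(\A_E)$, and $h\in\GL_n(\A_K)$. At $g=\bn(x)\bm(h)$, the factor $f_p$ kills every term for which $C_\gamma$ is singular. Since $\eta\bn(x)\bm(h)=\bm((h^*)^{-1})\eta\bn(h^*xh)$, we obtain
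\[
\mathcal E(\bn(x)\bm(h),t)=\lambda(\det h^*)^{-1}\sum_{\xi\in H(E)}\varphi\bigl(h^*(x+\xi)h\bigr).
\]
Put $\beta_h=h^{-1}\beta(h^*)^{-1}$. Unfolding shows that for $\beta\in H(E)$, the Fourier coefficient at $\e(\tr\beta x)$ is
\begin{equation}\label{unfold}
C(n,K)\,\lambda(\det h^*)^{-1}\,|\det h|_K^{-n}\prod_v\widehat\varphi_v(\beta_h).
\end{equation}
By \eqref{atp}, it vanishes when $\beta$ is singular.

\subsubsection{The Fourier coefficients at finite places not dividing $p$}
Fix such a place $v$, and drop it from the notation where convenient. Let $\psi$ be a character of $E_v$ of conductor $\oo$. If $v$ is unramified in $K$, put $\epsilon=\tau(\pi)$, which is $1$ for split $v$ and $-1$ for inert $v$.

\begin{lem}\label{gauss}
For $x\in H_v$, the $\OO$-module spanned by $1$ and all the minors of $x$ is $\pi^{-\ell(x)}\OO$ for an integer $\ell(x)\geq0$. If $v$ is unramified in $K$ and $\OO^n$ has volume $1$, then
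\[
\int_{\OO^n}\psi(w^*xw)\,dw=(\epsilon q)^{-\ell(x)}.
\]
\end{lem}

\begin{proof}
The module and the integral are unchanged by $x\mapsto uxu^*$ with $u\in\GL_n(\OO)$, and both are multiplicative over diagonal blocks. If $v$ splits, the theory of elementary divisors diagonalizes $x$. Suppose that $K_v$ is a field and $x\neq0$, and let $c$ be an entry of largest absolute value. If $c$ can be chosen on the diagonal, row and column operations split off the block $(c)$. Otherwise they split off a block $\left(\begin{smallmatrix}a&c\\\bar c&a'\end{smallmatrix}\right)$ with $|a|,|a'|<|c|$, whose determinant has absolute value $|c|^2$. For either kind of block, the module is spanned by $1$ and the determinant, which lies in $E_v$. This proves the first assertion.

For inert $v$, the second kind of block can be avoided. The trace $\OO\to\oo$ is onto, so $a+\Tr(cw)+a'w\bar w$ has absolute value $|c|$ for some $w\in\OO$, and a change of basis puts this number on the diagonal.

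So for the second assertion we may take $n=1$. Let $I(j)$ be the integral when $x$ has valuation $-j$. It equals $1$ for $j\leq0$, so let $j\geq1$. If $v$ splits, then $I(j)=\iint\psi(xw_1w_2)\,dw_1dw_2=q^{-j}$. If $v$ is inert, the nonunits contribute $q^{-2}I(j-2)$. The norm maps $\OO^\times$ onto $\oo^\times$, so the units contribute $1-q^{-2}$ times the mean of $\psi$ on $x\oo^\times$. This mean is $-1/(q-1)$ for $j=1$ and $0$ for $j\geq2$. Hence $I(j)=(-q)^{-j}$.
\end{proof}

The generators in Lemma \ref{gauss} are, up to sign, the maximal minors of $(1_n,x)$. So $\ell(x)$ depends only on $x$ modulo $\Lambda$. Also $x\in\pi^{-\ell(x)}\Lambda$, so
\[
S_v(\beta,X)=\int_{H_v}X^{\ell(x)}\,\e_v(-b_v\tr\beta x)\,dx
\]
is a power series whose $j$-th coefficient is at most $q^{jn^2}$ in absolute value. The definition of $f_v$ gives $\varphi_v(x)=X_v^{\ell(x/b_v)}$ with $X_v=\lambda_v(\pi_v)^{-1}$. Therefore
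\begin{equation}\label{away}
\widehat\varphi_v(\beta)=|b_v|_v^{n^2}S_v(\beta,X_v),\qquad X_v=\chi_v(\pi_v)^{-1}q_v^{-2t}.
\end{equation}
Since $|X_v|=q_v^{-k-2\operatorname{Re}t}$, the same bound justifies the product in \eqref{unfold} for $\operatorname{Re}t$ large. Put
\[
\gamma_v(X)=\prod_{m=0}^{n-1}\bigl(1-(\epsilon q)^mX\bigr)
\]
if $v$ is unramified in $K$, and $\gamma_v=1$ otherwise.

\begin{prop}\label{siegel}
If $\beta\in H_v$ is invertible, then
\[
P_v(\beta,X):=S_v(\beta,X)/\gamma_v(X)
\]
lies in $\Z[X]$. If $v\nmid2\mathfrak b\operatorname{disc}(K)$ and $\beta\in\GL_n(\OO_v)$, then $P_v(\beta,X)=1$.
\end{prop}

\begin{proof}
After multiplying $\beta$ by a scalar, which is a unit in the case of the last assertion, we may replace $\e_v(b_v\,\cdot)$ by $\psi$. Let $\Lambda^\vee$ be the lattice dual to $\Lambda$ under $\psi(\tr\beta x)$. The integral vanishes unless $\beta\in\Lambda^\vee$, so assume $\beta\in\Lambda^\vee$.

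Choose $N\geq0$ with $\pi^N\Lambda^\vee\beta^{-1}\subset4\pi M_n(\OO)$. By Lemma \ref{root}, every element of $\beta+\pi^N\Lambda^\vee$ has the form $u\beta u^*$ with $u\in\GL_n(\OO)$. So this coset consists of invertible matrices, and $S_v(\cdot,X)$ is constant on it. Averaging over the coset removes all $x\notin\pi^{-N}\Lambda$ from the integral, which leaves
\begin{equation}\label{finite}
S_v(\beta,X)=\sum_{x\in\pi^{-N}\Lambda/\Lambda}X^{\ell(x)}\psi(-\tr\beta x).
\end{equation}
This is a polynomial with constant term $1$ and degree at most $Nn$. Its coefficients are sums of roots of unity. They are Galois invariant, because multiplying $x$ by an integer prime to $v$ preserves $\ell(x)$. So they lie in $\Z$, and the ramified case is finished.

Let $v$ be unramified in $K$, and let $0\leq m<n$. Applying Lemma \ref{gauss} to each column of an $n\times m$ matrix $w$ gives
\[
S_v\bigl(\beta,(\epsilon q)^{-m}\bigr)=\int_{M_{n\times m}(\OO)}\ \sum_{x\in\pi^{-N}\Lambda/\Lambda}\psi\bigl(\tr((ww^*-\beta)x)\bigr)\,dw.
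\]
The inner sum vanishes unless $ww^*\in\beta+\pi^N\Lambda^\vee$. That never happens, because $ww^*$ is singular. Thus $S_v$ vanishes at the $n$ distinct roots of $\gamma_v$, and $P_v$ is a polynomial. Its coefficients are integers because $\gamma_v$ is a unit in $\Z[[X]]$.

In the case of the last assertion, $\Lambda^\vee=\Lambda$ and we may take $N=1$. Then $S_v$ has degree at most $n$ and constant term $1$, so it equals $\gamma_v$.
\end{proof}

\begin{rmk}
Taking $\gamma_v=1$ at ramified places follows \cite{Eis15}, whose $L$-functions omit those places. One may also keep the factors $1-q^mX$ with $m<n$ even, as Shimura does. Let $\mathfrak D$ be the different of $K_v/E_v$. The mean of $\psi(\Tr(w_1^*xw_2))$ over $w_1\in\mathfrak D^{-1}\OO^n$ and $w_2\in\OO^n$ is the volume of $\{w_2\mid xw_2\in\OO^n\}$, which is $q^{-2\ell(x)}$. Since $w_2w_1^*+w_1w_2^*$ has rank at most $2$, the argument above shows that $S_v(\beta,q^{-m})=0$ for these $m$.
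\end{rmk}

\subsubsection{The Fourier coefficients at archimedean places}\label{arch}
Here
\[
\varphi_\infty(x)=\Det(x+i)^{-k}\,|\Det(x+i)|^{-2t}.
\]
The function $|\Det(x+i)|$ is at least $1$ and has polynomial growth. So $\varphi_\infty$, and with it $\widehat\varphi_\infty$, is a tempered distribution that is entire in $t$.

To find its value at $t=0$, we use the gamma integral for hermitian matrices \cite[Chapter VII]{FK94}. For $k\geq n$ and $w\in M_n(\C)$ with $w+w^*>0$,
\[
\int_{\beta>0}(\det\beta)^{k-n}e^{-\tr\beta w}\,d\beta=\Gamma_n(k)(\det w)^{-k},
\]
where $\Gamma_n(k)=\pi^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(k-j)$. With $w=-2\pi i(x+i)$, this expresses $\Det(x+i)^{-k}$ as the inverse Fourier transform of an integrable function. The self-dual measure at a real place is $2^{n(n-1)/2}dx$. So at $t=0$, the distribution $\widehat\varphi_\infty$ is the function
\begin{equation}\label{atinf}
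\widehat\varphi_\infty(\beta)=\begin{cases}\kappa\,\Det(\beta)^{k-n}\,\e_\infty(i\tr\beta)&\text{if }\beta>0,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\kappa=\bigl(2^{n(1-n)}(-2\pi i)^{nk}\Gamma_n(k)^{-1}\bigr)^{[E:\Q]}$.

\subsubsection{Global Fourier coefficients}
The normalizing factor is
\[
D(t)=C(n,K)\,N(\mathfrak b)^{-n^2}\kappa\prod_{v\nmid p\infty}\gamma_v(X_v).
\]
It is meromorphic, since the last product is
\[
\prod_{m=0}^{n-1}L^p\bigl(k+2t-m,(\chi'|_E)^{-1}\tau^m\bigr)^{-1},
\]
where $L^p$ is the Hecke $L$-function without its factors at $p$ and at the primes ramified in $K/E$. For $h\in\mathcal C$ and $\beta\in H(E)\cap\mathfrak X$, put
\[
A(\beta,h,t)=\lambda(\det h^*)^{-1}|\det h|_K^{-n}\,\chi_p(\det\beta)^{-1}\phi_\mu(\beta)\prod_{v\nmid p\infty}P_v(\beta_h,X_v).
\]
For other $\beta\in H(E)$ put $A=0$. By Proposition \ref{siegel}, almost all factors are $1$ and $A$ is entire in $t$.

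\begin{prop}\label{global}
The series $D(t)^{-1}\mathcal E(g,t)$ is regular at $t=0$. Its value $G_{k,\nu,\chi',\mu}$ is a holomorphic form of weight $(k,\nu)$, and for every $h\in\mathcal C$,
\begin{equation}\label{expansion}
G_{k,\nu,\chi',\mu}(z;h)=\sum_{\beta>0}A(\beta,h,0)\,\Det(\beta)^{k-n}\,\e_\infty(\tr\beta z).
\end{equation}
\end{prop}

\begin{proof}
Fix $h$ and $\beta$. Let $W(y,t)$ be the Fourier coefficient at $\e_\infty(\tr\beta x)$ of the function of $z=x+iy$ attached to $D(t)^{-1}\mathcal E$ and $h$. For singular $\beta$ it vanishes identically, so let $\beta$ be invertible. Write $y=a^*a$. Then $\alpha=\bn(x)\bm(a^{-1})$ sends $i$ to $z$, and $J(\alpha,i)=\psi_{k,\nu}(\det a)$. For $\operatorname{Re}t$ large, \eqref{atp}, \eqref{unfold}, and \eqref{away} give
\begin{equation}\label{key}
\Det(a^*a)^{k-n+t}\,W(a^*a,t)=\kappa^{-1}A(\beta,h,t)\,\widehat\varphi_\infty(a\beta a^*).
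\end{equation}

Fix $a_0\in\GL_n(K_\infty)$ and put $\beta_0=a_0\beta a_0^*$. For $\delta\in H_\infty$ near $0$, take $a=(1+\delta\beta_0^{-1})^{1/2}a_0$. By Lemma \ref{root}, $a\beta a^*=\beta_0+\delta$. Now read \eqref{key} as an identity of distributions in $\delta$. The left side is meromorphic in $t$, and the right side is entire by Section \ref{arch}. So the identity persists near $t=0$.

The Laurent coefficients of the left side are continuous functions of $\delta$, and \eqref{atinf} is continuous near $\beta_0$. Continuous functions that agree as distributions agree everywhere. Putting $\delta=0$ and $y=a_0^*a_0$, we conclude that $W(y,t)$ is regular at $t=0$, with value
\[
A(\beta,h,0)\,\Det(\beta)^{k-n}\,\e_\infty(i\tr\beta y)
\]
if $\beta>0$ and value $0$ otherwise.

Thus the polar Laurent coefficients of $D(t)^{-1}\mathcal E$ at $t=0$ have zero Fourier expansion at every cusp. By Section \ref{groups} they vanish. The value at $t=0$ has the Fourier series \eqref{expansion}. Boundedness of its terms for every $y$ forces locally uniform convergence, so the value is holomorphic in $z$.
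\end{proof}

\begin{rmk}
In the notation of \cite{Eis15}, the function \eqref{atp} is $\phi_{\chi_1^{-1}\chi_2\mu}({}^t\beta)$ for a definite signature, which is the case treated in \cite[Section 4]{Eis15}. Our $P_v(\beta,\cdot)$ is the polynomial $P_{\beta,v,\mathfrak b}$. So for $h=1$, \eqref{expansion} is the expansion by which $G_{k,\nu,\chi',\mu}$ is defined there. The section at $p$ used there is also supported on the big cell and is built to have the transform \eqref{atp}, and these two properties determine a section.
\end{rmk}

\section{$p$-adic forms and differential operators}\label{padic}

Fix a neat compact open subgroup $U^p\subset G(\A_E^{p,\infty})$ stabilizing the lattices of Section \ref{sections}. It does not depend on $\chi$ or $\mu$. Let $\V$ be the space of $p$-adic automorphic forms of tame level $U^p$ over $\OCp$, that is, the ring of functions on the formal Igusa tower over the Shimura variety of $G$. It is $p$-adically complete, separated, and torsion free. At each $h\in\mathcal C$, an element of $\V$ has a $q$-expansion $\sum_{\beta\in H(E)}c(\beta,h)q^\beta$ with coefficients in $\OCp$.

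\paragraph{$q$-expansions}
We use two standard facts.
\begin{enumerate}
\item[(V1)] A holomorphic form $\Phi$ of weight $(k,\nu)$ and level $U^pU(p^c)$ defines an element of $\V[1/p]$ whose $q$-expansion at $h$ is the Fourier expansion of $\Phi(z;h)$. See \cite[Chapter 8]{Hid04}, \cite[Section 2]{HLS06}, and \cite{Lan12}.
\item[(V2)] (The $q$-expansion principle.) An element of $\V[1/p]$ lies in $\V$ if its $q$-expansion coefficients at all $h\in\mathcal C$ lie in $\OCp$. See \cite[Section 8.4]{Hid04} and \cite[Corollary 10.4]{Hid05}.
\end{enumerate}
In (V2) one often allows $h_p\in\GL_n(\OO_p)$ as well. On any finite layer of the tower, weak approximation for $\GL_n(K)$ makes such a cusp equivalent to one with $h_p=1$.

Let $B$ be the Banach space of bounded families $(c(\beta,h))$ in $\C_p$, with the supremum norm. By (V2), the inverse image of the unit ball under the $q$-expansion map $\V[1/p]\to B$ is $\V$. Since $\V$ is complete and separated, this map identifies $\V[1/p]$ with a \emph{closed} subspace of $B$ whose unit ball is $\V$.

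\paragraph{The operators $\theta^d$}
For $d\in\Z_{\geq0}^\Sigma$, let $\theta^d$ be the $p$-adic differential operator of \cite{Eis12} (see also \cite{EFMV18}). Its effect on $q$-expansions, which characterizes it, is
\begin{equation}\label{theta}
c(\beta,h)\longmapsto c(\beta,h)\prod_{\sigma\in\Sigma}\sigma(\det\beta)^{d(\sigma)}.
\end{equation}
The operator serves only to name the moments of the measure. It plays no part in the construction.

\section{The $p$-adic Eisenstein measure}\label{measure}

Let $\mathcal U$ be the ray class group of $K$ of conductor $p^\infty$, that is, the quotient of the finite id\`eles by the closure of $K^\times\prod_{v\nmid p\infty}\OO_v^\times$. Put
\[
\mathcal G'=\mathcal U\times T(r),\qquad
\mathcal G=\bigl(\OO_p^\times/\overline{\mathcal O_K^\times}\bigr)\times T(r).
\]
These groups are profinite, and $\mathcal G$ is an open subgroup of $\mathcal G'$ whose quotient is the class group $\mathrm{Cl}_K$. A $\V$-valued measure on $\mathcal G'$ is a continuous $\OCp$-linear map $C(\mathcal G',\OCp)\to\V$.

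For $\chi$ as in Section \ref{chars}, extend $\psi_{k,\nu}$ continuously from $K^\times$ to a character $K_p^\times\to\C_p^\times$. Then $\tilde\chi(a)=\chi(a)\psi_{k,\nu}(a_p)$ is a continuous character of $\mathcal U$. We write $\tilde\chi_p$ for its restriction to $\OO_p^\times$. We write $\sigma^d$ for the character of $T(r)$ that multiplies the coordinates at each $v$ and then applies $\prod_{\sigma\in\Sigma}\sigma^{d(\sigma)}$. For $\beta\in H(E)\cap\mathfrak X$, these definitions give
\begin{equation}\label{shift}
\begin{aligned}
\tilde\chi_p(\det\beta)^{-1}&=\chi_p(\det\beta)^{-1}\Det(\beta)^k,\\
\sigma^d(\Delta(\beta))&=\textstyle\prod_{\sigma\in\Sigma}\sigma(\det\beta)^{d(\sigma)}.
\end{aligned}
\end{equation}

\begin{thm}[Eischen's measure]\label{main}
There is a unique $\V$-valued measure $d\phi$ on $\mathcal G'$ such that
\begin{equation}\label{moments}
\int_{\mathcal G'}(\tilde\chi,\mu\sigma^d)\,d\phi=\theta^dG_{k,\nu,\chi',\mu}
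\end{equation}
whenever $k\geq n$, $\nu\in\Z^\Sigma$, $d\in\Z_{\geq0}^\Sigma$, $\mu$ is a locally constant character of $T(r)$, and $\chi$ is a Hecke character of infinity type $\psi_{k,\nu}$ whose conductor divides $p^\infty$. At $h=1$, the $q$-expansion of \eqref{moments} is the series
\[
E_{\tilde\chi,\mu\sigma^d}(q)=\sum_{0<\beta\in H(E)\cap\mathfrak X}\frac{\phi_{\mu\sigma^d}(\beta)}{\tilde\chi_p(\det\beta)\Det(\beta)^{n}}\prod_{v\nmid p\infty}P_v\bigl(\beta,\tilde\chi(\pi_v)^{-1}\bigr)\,q^\beta.
\]
\end{thm}

\begin{proof}
Write $[u,x]$ for the element of the group ring of $\mathcal G'$ given by $(u,x)\in\mathcal U\times T(r)$. For $h\in\mathcal C$ and $0<\beta\in H(E)\cap\mathfrak X$, put
\[
\mathbf a(\beta,h)=\frac{\bigl[(\det h^*)^{-1}(\det\beta)_p^{-1},\ \Delta(\beta)\bigr]}{|\det h|_K^{n}\,\Det(\beta)^{n}}\prod_{v\nmid p\infty}P_v\bigl(\beta_h,[\pi_v^{-1},1]\bigr).
\]
Here $(\det\beta)_p$ and $\pi_v$ are id\`eles concentrated at $p$ and at $v$. For other $\beta$ put $\mathbf a(\beta,h)=0$. The denominator is a rational number prime to $p$. So by Proposition \ref{siegel}, $\mathbf a(\beta,h)$ lies in $\Z_{(p)}[\mathcal G']$. It is thus a finite $p$-integral combination of Dirac measures, and
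\[
\mathcal I:C(\mathcal G',\C_p)\to B,\qquad
\mathcal I(F)=\Bigl(\int F\,d\mathbf a(\beta,h)\Bigr)_{\beta,h}
\]
is a linear map of norm at most $1$.

Integration of a character is a ring homomorphism on the group ring. So \eqref{shift} shows that the entry of $\mathcal I(\tilde\chi,\mu\sigma^d)$ at $\beta>0$ and $h$ is
\[
A(\beta,h,0)\,\Det(\beta)^{k-n}\prod_{\sigma\in\Sigma}\sigma(\det\beta)^{d(\sigma)}.
\]
By Proposition \ref{global}, (V1), and \eqref{theta}, this says that
\begin{equation}\label{values}
\mathcal I(\tilde\chi,\mu\sigma^d)=\theta^dG_{k,\nu,\chi',\mu}\in\V[1/p].
\end{equation}

It remains to see that all values of $\mathcal I$ lie in $\V[1/p]$. Fix one character $\chi_0$ as in the theorem. One exists: if $k\geq n$ is a multiple of $2[\mathcal O_K^\times:\mathcal O_E^\times]$, then $\psi_{k,0}$ is trivial on $\mathcal O_K^\times$ and extends to an unramified Hecke character. For every finite order character $(\xi,\mu)$ of $\mathcal G'$, Equation \eqref{values} applies to $\chi_0\xi$ and $\mu$, with $d=0$. These characters span the locally constant functions. Hence $\mathcal I(\tilde\chi_0F)\in\V[1/p]$ for all locally constant $F$. The functions $\tilde\chi_0F$ are dense in $C(\mathcal G',\C_p)$, and $\V[1/p]$ is closed in $B$. So $\mathcal I$ takes values in $\V[1/p]$.

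Since $\mathcal I$ has norm at most $1$, it maps $C(\mathcal G',\OCp)$ into $\V$, and this is the required measure. The same density gives uniqueness. The last assertion is the definition of $\mathbf a(\beta,1)$.
\end{proof}

Restricting to the subgroup $\mathcal G$ gives the other version of the theorem.

\begin{cor}\label{restr}
For $\chi$, $\mu$, and $d$ as in Theorem \ref{main},
\[
\int_{\mathcal G}(\tilde\chi_p,\mu\sigma^d)\,d\phi=\frac1{\#\mathrm{Cl}_K}\sum_\xi\theta^dG_{k,\nu,\chi'\xi,\mu},
\]
where $\xi$ runs over the characters of $\mathrm{Cl}_K$. Suppose that the summands have the same $q$-expansion at $h=1$. This holds under the convention of \cite{Eis15} that each prime $v\nmid p$ of $E$ has a generator in $K^\times$. Then at $h=1$,
\begin{equation}\label{small}
\int_{\mathcal G}(\tilde\chi_p,\mu\sigma^d)\,d\phi=\theta^dG_{k,\nu,\chi',\mu}=E_{\tilde\chi,\mu\sigma^d}.
\end{equation}
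\end{cor}

\begin{proof}
The characteristic function of $\mathcal G$ is the mean of the characters $\xi$, so the first formula follows from \eqref{moments}. The series $E_{\tilde\chi\xi,\mu\sigma^d}(q)$ depends on $\xi$ only through the values $\xi(\pi_v)$. These equal $1$ when the primes $v$ become principal in $K$.
\end{proof}

The supposition in Corollary \ref{restr} loses nothing. The left side of \eqref{small} is unchanged when $\chi$ is replaced by $\chi\xi$, so the supposition is necessary for any measure on $\mathcal G$ to satisfy \eqref{small} for all $\chi$.

\begin{cor}
Let $\underline A$ be an $\OCp$-valued point of the Igusa tower. Then $\mathcal G'$ carries an $\OCp$-valued measure whose value on $(\tilde\chi,\mu\sigma^d)$ is $(\theta^dG_{k,\nu,\chi',\mu})(\underline A)$.
\end{cor}

\begin{proof}
Compose $d\phi$ with evaluation at $\underline A$.
\end{proof}

\begin{rmk}
At ordinary CM points, the results of \cite{Eis12} identify these values, up to periods, with values of non-holomorphic Eisenstein series. That application is deduced from the measure in \cite[Sections 3 and 4]{Eis15}, and the deduction is unchanged.
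\end{rmk}

\end{document}
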